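\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Col}{\mathrm{Col}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fct}[thm]{Fact}

\begin{document}

\title[Zero-dimensional extensions via inverse limits]{Zero-dimensional extensions of amenable group actions via inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Huczek's theorem that a free action of a countably infinite amenable group on a compact metric space is a factor of a zero-dimensional system in which invariant measures lift uniquely and without additional entropy. The proof uses neither tilings nor disjointness. With one more lemma it also shows that the freeness assumption can be dropped.
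\end{abstract}
\maketitle

\section{Introduction}
This paper gives a new proof of the theorem of Huczek \cite{H} on faithful and principal zero-dimensional extensions of free amenable group actions. For the integers, such extensions were constructed earlier, without freeness, by Downarowicz and Huczek \cite{DH1,DH2}. The proof in \cite{H} relies on dynamical quasitilings \cite{DH3} and on the existence of actions disjoint from a given one. It modifies a single array system infinitely many times, and much of its effort goes into preventing the errors along tile boundaries from accumulating. Here the extension is an inverse limit with bonding maps that need not be surjective. A new stage can only shrink the set of invariant measures seen at the earlier stages, so an estimate, once obtained, is never disturbed. What is left is to construct two sliding block codes, one for entropy and one for faithfulness, and both constructions are elementary. The method also covers actions that are not free, for which \cite{H} obtains a principal extension but not a faithful one.

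Several ingredients are borrowed. The first code uses Krieger's greedy construction of markers (see \cite{Bo}) and a variable level at which the space is cut. The latter idea comes from \cite{DH1,DH2,H}, and our count of levels is akin to the subadditivity of the order of covers in \cite{LW}. The second code gives a relative, uniform variant of the theorem of Ab\'ert and Weiss \cite{AW} (see also \cite{Be}), which likewise rests on a second moment estimate. We remove the randomness by the method of conditional expectations \cite{ES}, applied to one color class at a time as in distributed computing \cite{GK}.

\section{Preliminaries}
\subsection{Actions and extensions}
Throughout, $G$ is a countably infinite\footnote{Infiniteness is implicit in \cite{H}, and it is necessary: for the trivial group, a faithful extension is a homeomorphism.} amenable group with unit $e$, and $(F_n)$ is a F{\o}lner sequence. Thus $\abs{KF_n}/\abs{F_n}\to1$ for every nonempty finite $K\subset G$. A \emph{system} is a compact metrizable space on which $G$ acts by homeomorphisms. It is \emph{free} if no $g\ne e$ has a fixed point. We write $\CM(Y)$ for the set of Borel probability measures on $Y$ and $\CM_G(Y)$ for the set of invariant ones.

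Fix a system $X$ with a metric $d$. An \emph{extension} of $X$ is a system $Y$ with a continuous equivariant surjection onto $X$. This surjection will always be called $\pi$, and $\CX$ will denote the $\sigma$-algebra of $\pi$-preimages of Borel sets. By amenability, $\pi$ maps $\CM_G(Y)$ onto $\CM_G(X)$ (average any lift over $F_n$ and take a limit point). The extension is \emph{faithful} if this map is also one-to-one.

\subsection{Conditional entropy}
All partitions are finite and Borel. For $F\subset G$ let $\CP^F=\bigvee_{g\in F}g^{-1}\CP$, understood as a $\sigma$-algebra when $F=G$. Let $Y$ be an extension of $X$ and let $\nu\in\CM_G(Y)$. With $H$ denoting Shannon entropy, put
\[h(\nu,\CP|X)=\inf_{\CB}\lim_{n}\frac{1}{\abs{F_n}}H(\nu,\CP^{F_n}|\CB^{F_n}),\qquad h(\nu|X)=\sup_\CP h(\nu,\CP|X),\]
where $\CB$ runs over the $\CX$-measurable partitions and $\CP$ over all partitions of $Y$. The extension is \emph{principal} if $h(\nu|X)$ vanishes on $\CM_G(Y)$. We need just one standard inequality.

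\begin{fct}\label{fct:entropy}
For all partitions $\CP,\CQ$ of $Y$,
\[h(\nu,\CP|X)\le H(\nu,\CQ)+H(\nu,\CP|\CQ^G\vee\CX).\]
\end{fct}
Indeed, for a nonempty finite $K\subset G$, subadditivity and invariance give
\[H(\nu,\CP^{F_n}|\CB^{F_n})\le\abs{KF_n}H(\nu,\CQ)+\abs{F_n}H(\nu,\CP|\CQ^K\vee\CB).\]
Divide by $\abs{F_n}$, let $n\to\infty$, and then let $K$ increase to $G$ and $\CB$ to $\CX$.

\subsection{Symbolic approximations and codes}
For a finite set $\Lambda$, the group acts on $\Lambda^G$ by $(ga)_h=a_{hg}$. An \emph{approximation} of $X$ is a closed invariant set $Z\subset X\times\Lambda^G$ whose projection $\pi$ to $X$ is onto. A function of $z=(x,a)\in Z$ is \emph{local} if it is determined by $a|_K$ alone, for some finite $K\subset G$. A set is local if its indicator is. Local sets are clopen and form a countable $G$-invariant algebra.

A \emph{code} between approximations is a map $\Phi:Z\to W$ of the form
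\[\Phi(z)=\bigl(\pi z,(\alpha(gz))_{g\in G}\bigr),\]
where $\alpha$ is a local function with values in the alphabet of $W$. \emph{A code need not be onto.} Codes are continuous and equivariant, satisfy $\pi\circ\Phi=\pi$, pull local functions back to local functions, and are closed under composition.

For a finite $D\subset G$, call a set $V\subset Z$ \emph{$D$-separated} if the sets $g^{-1}V$, $g\in D$, are pairwise disjoint. Equivalently, $gV\cap V=\emptyset$ for all $g\in DD^{-1}\setminus\set{e}$.

\begin{defn}
An approximation $Z$ is \emph{$(\delta,D)$-fine} if
\begin{enumerate}
\item there is a local function $\sigma:Z\to X$ with $d(\sigma(z),\pi z)\le\delta$ for all $z$, and
\item $Z$ has a partition into local $D$-separated sets.
\end{enumerate}
A statement holds for \emph{every sufficiently fine} $Z$ if there are $\delta>0$ and a finite $D\subset G$ such that it holds for every $(\delta,D)$-fine approximation $Z$.
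\end{defn}

For each $r>0$ fix a finite set $A_r\subset X$ such that the open balls of radius $r/2$ about its points cover $X$, and consider the approximation
\[Z_r=\set{(x,a)\in X\times A_r^G:\ d(gx,a_g)\le r\text{ for all }g\in G}.\]
A local function $\alpha:Z\to A_r$ defines a code $Z\to Z_r$ as soon as $d(\pi z,\alpha(z))\le r$ for all $z\in Z$.

\begin{fct}\label{fct:fine}
If $X$ is free, then for any $\delta$ and $D$ the approximation $Z_r$ is $(\delta,D)$-fine for all small $r$.
\end{fct}
To see this, take $\sigma(x,a)=a_e$ and partition $Z_r$ by the value of $\sigma$. If $a_g=a_h$, then $d(gx,hx)\le2r$. For small $r$ this cannot happen with distinct $g,h\in D$, because $\min_x d(gx,hx)>0$.

\section{Faithful and principal extensions as inverse limits}

Our main task is to prove the following result of \cite{H}.

\begin{thm}\label{thm:main}
Let a countably infinite amenable group $G$ act freely by homeomorphisms on a compact metric space $X$. Then $X$ has a faithful and principal extension $Y$ which is zero-dimensional and free.
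\end{thm}

Afterwards we show that the same construction gives more.

\begin{thm}\label{thm:nonfree}
The conclusion of Theorem \ref{thm:main} holds even if the action on $X$ is not free.
\end{thm}

We first construct the two codes. The lemmas below do not assume that $X$ is free.

\subsection{Codes of small entropy}
The choices involved in naming an orbit can be stored at markers of density at most $1/n$, each carrying one of $O(n^2)$ labels.

\begin{lem}\label{lem:entropy}
Let $W=Z_r$ and $\eps>0$. For every sufficiently fine $Z$ there are a code $\Phi:Z\to W$ and a partition $\CQ$ of $Z$ such that $\Phi$ is $(\CQ^G\vee\CX)$-measurable and $H(\nu,\CQ)<\eps$ for all $\nu\in\CM_G(Z)$.
\end{lem}
\begin{proof}
Take any $D\subset G$ with $n\ge2$ elements and let $E=DD^{-1}$, so that $\abs{E}\le n^2$. Order the sets $E$ and $A_r$, and fix $T\subset[r/2,r]$ with $\abs{T}=n^2\abs{A_r}+1$. For $t\in T$ let $s_t(x)$ be the first $a\in A_r$ with $d(x,a)<t$. The function $s_t$ is Borel, and it is constant near $x$ unless $t=d(x,a)$ for some $a\in A_r$.

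Given $x$, some $t\in T$ differs from all the numbers $d(gx,a)$ with $g\in E$, $a\in A_r$. Then the functions $s_t\circ g$, $g\in E$, are all constant near $x$. By the Lebesgue number lemma there are $\delta>0$ and, for each $u\in X$, a level $t(u)\in T$ such that
\begin{equation}\label{eq:level}
s_{t(u)}(gx)=s_{t(u)}(gu)\quad\text{whenever }g\in E\text{ and }d(x,u)\le\delta.
\end{equation}

Let $Z$ be $(\delta,D)$-fine, with function $\sigma$ and partition $\set{V_1,\dots,V_k}$. Put
\[M_0=\emptyset,\qquad M_i=M_{i-1}\cup(V_i\setminus EM_{i-1}),\qquad M=M_k.\]
The set $M$ is local and $D$-separated, and $EM=Z$. For $z\in Z$ let $\gamma(z)$ be the first $g\in E$ with $g^{-1}z\in M$, and define
\[m(z)=\gamma(z)^{-1}z,\qquad \tau(z)=t\bigl(\sigma(m(z))\bigr),\qquad \alpha(z)=s_{\tau(z)}(\pi z).\]
The functions $\gamma$, $\sigma\circ m$ and $\tau$ are local. Applying \eqref{eq:level} to $x=\pi m(z)$ and $u=\sigma(m(z))$ gives $\alpha(z)=s_{\tau(z)}\bigl(\gamma(z)\sigma(m(z))\bigr)$, so $\alpha$ is local too. Since $d(\pi z,\alpha(z))<r$, it defines a code $\Phi:Z\to Z_r$.

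Let $\CQ$ consist of $Z\setminus M$ and the level sets of $t\circ\sigma$ in $M$. Then $\gamma$ and $\tau$ are $\CQ^G$-measurable, so $\alpha$ and $\Phi$ are $(\CQ^G\vee\CX)$-measurable. Every invariant $\nu$ satisfies $\nu(M)\le1/n$, whence
\begin{equation}\label{eq:entropy}
H(\nu,\CQ)\le H(\nu,\set{M,Z\setminus M})+\nu(M)\ln\abs{T}\le\frac{1+\ln n+\ln\abs{T}}{n}.
\end{equation}
This is less than $\eps$ if $n$ was chosen large enough.
\end{proof}

\subsection{Codes with prescribed statistics}
Suppose that we name an orbit by drawing each symbol independently, from a distribution which depends only on the current point of $X$. The statistics of the name are then determined by those of the orbit. The next lemma allows a code to imitate such random choices.

\begin{lem}\label{lem:rounding}
Let $A$ and $D\subset G$ be finite sets, and let $Z$ be an approximation with a partition into local $D$-separated sets. Let $p:Z\to\CM(A)$ be local, let $c:Z\times A^D\to\R$ be local in the first variable, and put
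\[C_p(z)=\sum_{w\in A^D}c(z,w)\prod_{h\in D}p(hz)(w_h).\]
Then there is a local $\alpha:Z\to A$ such that $p(z)(\alpha(z))>0$ for all $z$, and
\[\int c\bigl(z,(\alpha(hz))_{h\in D}\bigr)\,d\nu(z)\le\int C_p\,d\nu\quad\text{for all }\nu\in\CM_G(Z).\]
\end{lem}
\begin{proof}
Let $V$ be a member of the partition, and for $z\in V$ put
\[S_p(z)=\sum_{g\in D}C_p(g^{-1}z).\]
The term $C_p(g^{-1}z)$ involves the values of $p$ at the points $hg^{-1}z$, $h\in D$. As $V$ is $D$-separated, only $h=g$ gives a point of $V$. Therefore $S_p(z)$ depends on $p|_V$ only through $p(z)$, and it does so linearly:
\[S_p(z)=\sum_{a\in A}p(z)(a)\,S^a(z),\]
where $S^a(z)$ is the value obtained on replacing $p(z)$ by the point mass at $a$. Each $S^a$ is local. Order $A$, and for $z\in V$ let $p'(z)$ be the point mass at the first $a$ with $p(z)(a)>0$ and $S^a(z)\le S_p(z)$. Outside $V$ let $p'=p$.

Then $p'$ is local, $S_{p'}\le S_p$ on $V$, and $C_{p'}=C_p$ outside the disjoint union of the sets $g^{-1}V$, $g\in D$. So for every invariant $\nu$,
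\[\int(C_{p'}-C_p)\,d\nu=\sum_{g\in D}\int_{g^{-1}V}(C_{p'}-C_p)\,d\nu=\int_V(S_{p'}-S_p)\,d\nu\le0.\]
Replace $p$ by $p'$ and proceed to the next member of the partition. After the last one, every $z$ carries a point mass, whose location we call $\alpha(z)$.
\end{proof}

Below, $\norm{\cdot}$ is the Euclidean norm.

\begin{lem}\label{lem:statistics}
Let $W=Z_r$, let $f:W\to\R^N$ be local and let $\eps>0$. There is a continuous $\bar f:X\to\R^N$ such that every sufficiently fine $Z$ admits a code $\Phi:Z\to W$ with
\[\norm{\int f\circ\Phi\,d\nu-\int\bar f\,d(\pi\nu)}<\eps\quad\text{for all }\nu\in\CM_G(Z).\]
\end{lem}
\begin{proof}
Write $A=A_r$. Regard $f$ as a function on all of $A^G$ depending on a nonempty finite set $K$ of coordinates, and rescale so that $\norm{f}\le1$. Fix a finite $F\subset G$ with $\abs{K}/\sqrt{\abs{F}}<\eps/2$ and let $D=KF$.

Define a continuous map $\rho:X\to\CM(A)$ by making $\rho(x)(a)$ proportional to $\max\set{0,r/2-d(x,a)}$. Let $Z$ be $(\delta,D)$-fine with function $\sigma$, put $p=\rho\circ\sigma$, and define
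\[\bar f(x)=\int f\,d\bigotimes_{g\in G}\rho(gx),\qquad\varphi(z)=\int f\,d\bigotimes_{g\in G}p(gz).\]
Here $\bar f$ is continuous and $\varphi$ is local. Since $\rho$ is uniformly continuous, we can choose $\delta\le r/2$, independently of $Z$, so that $\norm{\varphi-\bar f\circ\pi}<\eps/2$ everywhere.

Consider the cost
\[c(z,w)=\Bigl\|\frac1{\abs{F}}\sum_{g\in F}\bigl(f(gw)-\varphi(gz)\bigr)\Bigr\|^2,\]
which depends on $w\in A^G$ only through $w|_D$. Fix $z$ and let $w$ have law $\bigotimes_g p(gz)$. The vectors $f(gw)-\varphi(gz)$ have mean zero and second moment at most $1$. Those indexed by $g$ and $h$ are independent unless $h\in K^{-1}Kg$. Expanding the square, we see that the expected cost $C_p(z)$ is at most $\abs{K}^2/\abs{F}$.

Take $\alpha$ from Lemma \ref{lem:rounding}. As $p(z)(\alpha(z))>0$, we have $d(\pi z,\alpha(z))<\delta+r/2\le r$, so $\alpha$ defines a code $\Phi:Z\to Z_r$. By the invariance of $\nu$ and Jensen's inequality,
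\[\Bigl\|\int(f\circ\Phi-\varphi)\,d\nu\Bigr\|^2\le\int\Bigl\|\frac1{\abs{F}}\sum_{g\in F}(f\circ\Phi-\varphi)(gz)\Bigr\|^2d\nu(z)\le\int C_p\,d\nu<\frac{\eps^2}{4}.\]
Together with the bound on $\varphi-\bar f\circ\pi$, this proves the lemma.
\end{proof}

\subsection{Constructing the inverse limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Starting from $r_1=1$, we choose approximations $W_k=Z_{r_k}$ with $r_k\le1/k$, and codes
\[W_1\xleftarrow{\ \Phi_1\ }W_2\xleftarrow{\ \Phi_2\ }W_3\xleftarrow{\ \Phi_3\ }\cdots.\]
Once $W_k$ is chosen, list its local subsets as $B_{k,1},B_{k,2},\dots$. Let $f_k:W_k\to\R^{k^2}$ be the local function whose coordinates are the indicators of the sets $B_{j,i}$, $i,j\le k$, pulled back to $W_k$.

By Fact \ref{fct:fine} and Lemma \ref{lem:entropy} with $\eps=1/k$, for some $s>0$ we obtain a code $\Psi:Z_s\to W_k$ and a partition $\CQ$ of $Z_s$. By Fact \ref{fct:fine} and Lemma \ref{lem:statistics}, applied to $Z_s$, the function $f_k\circ\Psi$ and $\eps=1/k$, for small $r_{k+1}$ we obtain a code $\Psi':W_{k+1}\to Z_s$. Put $\Phi_k=\Psi\circ\Psi'$ and $\CQ_k=(\Psi')^{-1}\CQ$. Then for all $\nu,\nu'\in\CM_G(W_{k+1})$:
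\begin{enumerate}
\item[(P)] $\Phi_k$ is $(\CQ_k^G\vee\CX)$-measurable and $H(\nu,\CQ_k)<1/k$;
\item[(F)] if $\pi\nu=\pi\nu'$, then $\norm{\int f_k\circ\Phi_k\,d\nu-\int f_k\circ\Phi_k\,d\nu'}<2/k$.
\end{enumerate}

Define the system
\[Y=\Bigl\{(z_k)\in\prod_{k\ge1}W_k:\ z_k=\Phi_k(z_{k+1})\text{ for all }k\Bigr\},\]
and let $\theta_k:Y\to W_k$ be the coordinate maps. All coordinates of a point $y\in Y$ lie over the same point of $X$, which we call $\pi y$. The fiber of $\pi$ over any $x$ is an inverse limit of nonempty compact sets, so it is nonempty. Thus $Y$ is an extension of $X$, and it is free because $X$ is. Since $r_k\to0$, the symbols of $y$ determine $\pi y$. Hence $Y$ embeds in $\prod_kA_{r_k}^G$ and is zero-dimensional.

To check faithfulness, let $\nu,\nu'\in\CM_G(Y)$ have the same image on $X$. Property (F), applied to $\theta_{k+1}\nu$ and $\theta_{k+1}\nu'$, gives
\[\abs{\nu(\theta_j^{-1}B_{j,i})-\nu'(\theta_j^{-1}B_{j,i})}<2/k\quad\text{for all }k\ge i,j.\]
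So $\nu$ and $\nu'$ agree on all the sets $\theta_j^{-1}B_{j,i}$. Because codes pull local sets back to local sets, these include all the cylinders of $Y\subset\prod_kA_{r_k}^G$. Therefore $\nu=\nu'$.

To check principality, let $\nu\in\CM_G(Y)$ and let $\CP$ be a partition of $Y$. The $\sigma$-algebras $\Sigma_k$ generated by the maps $\theta_k$ increase to the Borel $\sigma$-algebra of $Y$. By (P) we have $\Sigma_k\subset(\theta_{k+1}^{-1}\CQ_k)^G\vee\CX$, so Fact \ref{fct:entropy} and martingale convergence yield
\[h(\nu,\CP|X)\le\frac1k+H(\nu,\CP|\Sigma_k)\longrightarrow0.\]
Thus $h(\nu|X)=0$.
\end{proof}

\subsection{Removing freeness}
When $X$ is not free, Fact \ref{fct:fine} fails, and we make up for it by adding a layer of colors. For a finite symmetric $L\subset G\setminus\set{e}$ let
\[\Col_L=\set{b\in\set{1,\dots,\abs{L}+1}^G:\ b_{lg}\ne b_g\text{ for all }l\in L,\ g\in G}.\]
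This subshift is nonempty (color $G$ greedily), and no $l\in L$ has a fixed point in it. The approximation $Z_r\times\Col_L$ is $(\delta,D)$-fine whenever $r\le\delta$ and $L\supset DD^{-1}\setminus\set{e}$, as the partition by the value of $b_e$ shows.

A \emph{partial $L$-coloring} of an approximation $Z$ is a local function $\chi:Z\to\set{0,\dots,\abs{L}+1}$ such that $\chi(lz)\ne\chi(z)$ whenever $l\in L$ and $\chi(z)\ne0$. The value $0$ means ``uncolored''. If it is never taken, we call $\chi$ an \emph{$L$-coloring}, and then $(\chi(gz))_{g}\in\Col_L$ for all $z$.

Suppose that $\CV$ is a partition of $Z$ into local sets $V$ with $LV\cap V=\emptyset$; every sufficiently fine $Z$ has one. Then any partial $L$-coloring can be \emph{completed along $\CV$}: take the sets $V\in\CV$ in turn, and give each uncolored $z\in V$ the least positive color not yet present on $Lz$. If we start from $\chi=0$, the resulting $L$-coloring is $\CV^G$-measurable.

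\begin{lem}\label{lem:colors}
Lemmas \ref{lem:entropy} and \ref{lem:statistics} also hold for $W=Z_r\times\Col_L$.
\end{lem}
\begin{proof}
For Lemma \ref{lem:entropy}, keep the notation of its proof and let $L^*=\bigcup_{g\in E}g^{-1}Lg$. Take $Z$ so fine that it also has an $L^*$-coloring $\kappa$. Let $\CV$ be the partition by the values of the local function $z\mapsto(\gamma(z),\kappa(m(z)))$. If $l\in L$ and $\gamma(lz)=\gamma(z)=g$, then $m(lz)=g^{-1}lg\,m(z)$, so $\kappa(m(lz))\ne\kappa(m(z))$. Hence $LV\cap V=\emptyset$ for all $V\in\CV$. Complete the zero function along $\CV$ to an $L$-coloring $\chi$. The pair $(\alpha,\chi)$ defines a code into $W$. If we refine $\CQ$ inside $M$ by the values of $\kappa$, then $\CV$, and with it $\chi$, becomes $\CQ^G$-measurable. In \eqref{eq:entropy} this replaces $\abs{T}$ by $\abs{T}(n^2\abs{L}+1)$, and the bound still tends to $0$.

For Lemma \ref{lem:statistics} we use the familiar coloring by random trials (see \cite{J}). Let $q=\abs{L}+1$. After rescaling, regard $f$ as a function on $A_r^G\times\set{0,\dots,q}^G$ with $\norm{f}\le1$, depending on a finite set $K$ of coordinates. Let $\eta=\eps/5$, choose $j$ with $\abs{K}(1-1/q)^j<\eta$, and put $\Omega=\set{1,\dots,q}^j$.

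Given $\omega\in\Omega^G$, color part of $G$ in $j$ rounds. In round $i$, each uncolored $g$ proposes the $i$th entry of $\omega_g$, and keeps this color unless some element of $Lg$ already has it or is proposing it. The outcome $\psi(\omega)\in\set{0,\dots,q}^G$ is a sliding block function of $\omega$, and never gives $g$ and $lg$ the same nonzero color. Each element of $Lg$ excludes one color in each round. So if the $\omega_g$ are independent and uniform, an uncolored $g$ succeeds in each round with conditional probability at least $1/q$. Let $u(\omega)=1$ if $\psi(\omega)$ has a zero in $K$, and $u(\omega)=0$ otherwise. The mean $\bar u$ of $u$ is then less than $\eta$.

The proof of Lemma \ref{lem:statistics} works unchanged for the target $Z_r\times\Omega^G$, with $\rho(x)$ replaced by its product with the uniform distribution on $\Omega$. Apply it with accuracy $\eta$ to the function $(a,\omega)\mapsto(f(a,\psi(\omega)),u(\omega))$. The associated function on $X$ has the form $(\bar f,\bar u)$, and for every sufficiently fine $Z$ we get a code $z\mapsto(\pi z,a(z),\omega(z))$ such that, for all invariant $\nu$,
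\[\Bigl\|\int f\bigl(a(z),\psi(\omega(z))\bigr)\,d\nu(z)-\int\bar f\,d(\pi\nu)\Bigr\|<\eta,\qquad\int u(\omega(z))\,d\nu(z)<2\eta.\]
Complete the partial $L$-coloring $z\mapsto\psi(\omega(z))_e$ to an $L$-coloring $\chi$, and put $\Phi(z)=(\pi z,a(z),(\chi(gz))_g)$. Then $f\circ\Phi$ differs from the first integrand only where $u(\omega(z))=1$, and there by at most $2$. The total error is less than $5\eta=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonfree}]
Repeat the proof of Theorem \ref{thm:main} with the approximations $Z_r\times\Col_L$ in place of the $Z_r$. They are as fine as required when $r$ is small and $L$ is large, and Lemma \ref{lem:colors} supplies both codes. We may thus take $W_k=Z_{r_k}\times\Col_{L_k}$ with $r_k\le1/k$ and $\bigcup_kL_k=G\setminus\set{e}$. As before, the inverse limit $Y$ is a zero-dimensional, faithful and principal extension of $X$. It is free because it maps equivariantly into every $\Col_{L_k}$.
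\end{proof}

\end{document}
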